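\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Universal Gr\"obner bases of graphs]{A short proof of the
characterization of the universal Gr\"obner basis of the toric ideal of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tatakis and Thoma states that the binomial of a primitive walk of
a graph $G$ lies in the universal Gr\"obner basis of the toric ideal $I_G$
exactly when the walk has no pure cyclic block. We give a short, self-contained
proof. One direction follows from a single identity between monomials, and the
other from a reduction modulo $2$.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial ideal has only finitely many reduced Gr\"obner bases. Their union,
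called its \emph{universal Gr\"obner basis}, is a Gr\"obner basis whichever
term order is chosen. The notion goes back to V.~Weispfenning \cite{W} and
N.~Schwartz \cite{S}.

Fix a field $K$ and a set
$A=\{\mathbf a_1,\dots,\mathbf a_m\}\subseteq\mathbb N^n$ of nonzero vectors.
A monomial $x_1^{u_1}\cdots x_m^{u_m}$ of $K[x_1,\dots,x_m]$ has
\emph{$A$-degree} $u_1\mathbf a_1+\dots+u_m\mathbf a_m$, written $\deg_A$. The
monomials of a given $A$-degree form a \emph{fiber}. The \emph{toric ideal}
$I_A$ is spanned by the binomials $P-N$ with $P$ and $N$ in the same fiber. A
nonzero binomial $P-N\in I_A$ with $P,N$ coprime is \emph{primitive} if it is
the only nonzero binomial $P'-N'\in I_A$ with $P'\mid P$ and $N'\mid N$. The
primitive binomials make up the \emph{Graver basis}, which contains the
universal Gr\"obner basis, see B.~Sturmfels \cite[Chapter 4]{St}. Elements of
both sets are taken up to sign.

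When $A$ comes from a graph, every primitive binomial is the binomial of an even
closed walk. These walks were studied by R.~Villarreal \cite{Vi} and by
H.~Ohsugi and T.~Hibi \cite{OH}, and the primitive ones were characterized by
E.~Reyes, Ch.~Tatakis and A.~Thoma \cite{RTT}. J.~De~Loera, B.~Sturmfels and
R.~Thomas \cite{LST} found the universal Gr\"obner basis for graphs on at most
eight vertices. The general case is due to Ch.~Tatakis and A.~Thoma
\cite[Theorem 3.4]{TT}: a primitive walk contributes to the universal Gr\"obner
basis if and only if it has no pure cyclic block. Their theorem has since been
applied to robust ideals \cite{Bo} and to algorithms \cite{StT}. The proof in
\cite{TT} is the only one we know of.

The aim of this note is to simplify both halves of that proof. In \cite{TT} a
walk with a pure block is excluded in three cases, according to the leading
monomial and the parity of the length of the block, each with its own auxiliary
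binomials. We show that the binomials of the first case yield an identity which
settles all three at once. For the converse, \cite{TT} builds a matrix order and
compares the given walk, block by block, with other primitive walks, whose
structure must also be analysed. We keep the entries of that matrix, rescaled
and added into one weight vector, but no second walk appears. The comparison is
replaced by the observation that two monomials of one fiber differ modulo $2$ by
a union of cycles. This is the analogue of taking the symmetric difference of
two matchings, as in V.~Chv\'atal's description of adjacency on the matching
polytope \cite{Ch}. The idea of reading the universal Gr\"obner basis from a
single fiber is due to B.~Sturmfels and R.~Thomas \cite{STh}.

Section 2 fixes the notation and proves the two properties of primitive walks
that we need. Section 3 contains the proof of the theorem. Beyond standard facts
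about blocks and reduced Gr\"obner bases, the proof uses no result from the
literature.

\section{Toric ideals of graphs}

Let $G$ be a finite simple graph. We regard its edges as variables and its
vertices as the standard basis of $\mathbb Z^n$, and we give the edge $\{u,v\}$
the $A$-degree $u+v$. The resulting toric ideal is denoted by $I_G$. An even
closed walk $w=(e_1,\dots,e_{2q})$, in which edges may repeat, determines
\[
E^+(w)=e_1e_3\cdots e_{2q-1},\qquad E^-(w)=e_2e_4\cdots e_{2q},\qquad
B_w=E^+(w)-E^-(w).
\]
We write $E^+$ and $E^-$ when $w$ is understood. In both $\deg_AE^+$ and
$\deg_AE^-$ the coefficient of a vertex is the number of visits that $w$ pays to
it, the start and the end counting as one visit. Hence $B_w\in I_G$. Changing the
starting point of $w$ affects only the sign of $B_w$.

The walk $w$ is \emph{primitive} if $B_w$ is primitive. In that case $E^+$ and
$E^-$ are coprime, so the edges of the graph $\mathbf w$ traced by $w$ fall into
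two disjoint classes: the set $\mathbf w^+$ of those dividing $E^+$ and the set
$\mathbf w^-$ of those dividing $E^-$.

A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of
its own. It is \emph{cyclic} if it is a cycle. The blocks partition the edges,
and every cycle lies in a block. We also recall the following fact.
\begin{itemize}
\item[$(*)$] If the edges of a block $B$ are deleted from a connected graph,
each remaining component contains exactly one vertex of $B$.
\end{itemize}
Indeed, a path outside $B$ between two of its vertices would enlarge $B$.

The next lemma is part of \cite[Theorem 3.1]{RTT}. For completeness we include
a proof, condensed from the ideas used there.

\begin{lem}\label{walk}
Let $w$ be a primitive walk. Then
\begin{enumerate}
\item $w$ visits each vertex at most twice;
\item each block of $\mathbf w$ is either a cycle whose edges $w$ traverses
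once, or a cut edge which $w$ traverses twice.
\end{enumerate}
In particular, the cycles of $\mathbf w$ are exactly its cyclic blocks.
\end{lem}

\begin{proof}
Two visits to a vertex $v$ split $w$ into closed walks $w'$ and $w''$. Both are
odd, since otherwise $B_{w'}$ would contradict primitivity. Among three visits,
two would be an even number of steps apart, so (1) holds.

Moreover, $v$ is the only common vertex of $w'$ and $w''$. For suppose that $u$
is another. Traversing the odd walk $w'$ backwards does not change $B_w$, but it
changes the parity of the step at which $w'$ visits $u$. So for one of the two
directions we get a primitive walk with two visits to $u$ an even number of
steps apart, which we have just excluded.

Now let $B$ be a block. By $(*)$, the steps of $w$ along edges of $B$ form a
closed walk $w_B$. If $w_B$ visited a vertex $v$ twice, splitting $w$ at these
visits would divide the edges of $B$ into two nonempty parts meeting only at
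$v$, and $v$ would be a cut vertex of $B$. So $w_B$ repeats no vertex. It
therefore goes once around a cycle, or back and forth along one edge.
\end{proof}

\section{Universal Gr\"obner bases}

We first express membership in a reduced Gr\"obner basis in terms of one fiber.
This is standard, compare \cite{STh} and \cite{St}.

\begin{lem}\label{fiber}
Fix a term order and let $P>N$ be monomials in a fiber $F$. Then $P-N$ is in the
reduced Gr\"obner basis of $I_A$ if and only if $N$ is the smallest element of
$F$ and every element of $F$ smaller than $P$ is coprime to $P$.
\end{lem}

\begin{proof}
The coefficients of an element of $I_A$ sum to zero on each fiber, so a monomial
lies outside the initial ideal exactly when it is the smallest in its fiber. By
definition, $P-N$ is in the reduced basis when $N$, and $P/x$ for each variable
$x\mid P$, lie outside the initial ideal. Finally, $P/x$ is the smallest in its
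fiber exactly when no element of $F$ smaller than $P$ is divisible by $x$.
\end{proof}

\begin{defn}[\cite{TT}]
Let $w$ be a primitive walk. A cyclic block of $\mathbf w$ is \emph{pure} if its
edge set is contained in $\mathbf w^+$ or contained in $\mathbf w^-$. The walk
is \emph{mixed} if it has no pure cyclic block.
\end{defn}

\begin{prop}\label{pure}
If a primitive walk $w$ has a pure cyclic block, then no reduced Gr\"obner basis
of $I_G$ contains $B_w$.
\end{prop}

\begin{proof}
Let the block have vertices $v_1,\dots,v_s$ and edges
$\epsilon_i=\{v_i,v_{i+1}\}$, where $s\ge3$ and indices are read modulo $s$. We
may assume that these edges are in $\mathbf w^-$. By $(*)$, deleting them from
$\mathbf w$ leaves components $H_1,\dots,H_s$ with $v_i\in H_i$. Write
\[
E^+=P_1\cdots P_s,\qquad E^-=\epsilon_1\cdots\epsilon_s\,N_1\cdots N_s,
\]
where $P_i$ and $N_i$ involve only edges of $H_i$. Comparing the $A$-degrees of
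$E^+$ and $E^-$ on the vertices of $H_i$ gives $\deg_AP_i=\deg_AN_i+2v_i$. Hence
$P_i\ne1$, and the monomials
\[
M_i=\epsilon_i^2\,N_iN_{i+1}\prod_{j\ne i,\,i+1}P_j\qquad(1\le i\le s)
\]
lie in the fiber of $E^+$. Each $M_i$ shares the factor $P_{i+2}$ with $E^+$ and
the factor $\epsilon_i$ with $E^-$, and
\[
M_1M_2\cdots M_s=(E^+)^{s-2}(E^-)^2 .
\]
Take any term order and let $P$ be the larger of $E^+$ and $E^-$. The right-hand
side is smaller than $P^s$, so some $M_i$ is smaller than $P$. As $M_i$ is not
coprime to $P$, Lemma \ref{fiber} excludes $B_w$ from the reduced Gr\"obner
basis.
\end{proof}

We come to the theorem of Tatakis and Thoma. For a mixed walk we shall choose
weights for which $E^+$ and $E^-$ are the two lightest monomials of their fiber.

\begin{thm}[{\cite[Theorem 3.4]{TT}}]\label{main}
The binomial $B_w$ of a primitive walk $w$ of $G$ is in the universal Gr\"obner
basis of $I_G$ if and only if the walk is mixed.
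\end{thm}

\begin{proof}
By Proposition \ref{pure} we need only consider a mixed walk $w$. Let $c$ be the
number of its cyclic blocks. For each cyclic block $C$, let $C^+$ and $C^-$ be
the products of its edges in $\mathbf w^+$ and in $\mathbf w^-$. Neither product
is empty, so we can spread a total weight of $1$ evenly over the edges of $C^+$,
and likewise over those of $C^-$. Give the cut edges of $\mathbf w$ weight $0$
and the edges outside $\mathbf w$ weight $c+1$. The weight of a monomial is the
sum of the weights of its variables, counted with multiplicity. By Lemma
\ref{walk}(2), both $E^+$ and $E^-$ have weight $c$.

Let $M$ be a monomial in their fiber of weight at most $c$. We show that $M=E^+$
or $M=E^-$. Note that $M$ involves only edges of $\mathbf w$.

Let $D$ be the set of edges with odd exponent in $ME^+$. Since
$\deg_A(ME^+)=2\deg_AE^+$, every vertex meets an even number of edges of $D$.
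Thus $D$ is an edge-disjoint union of cycles, that is, a union of cyclic blocks.
If a cyclic block $C$ is contained in $D$, the edges of $C^-$ have odd exponent
in $M$. If it is not, the edges of $C^+$ do. So \emph{for every cyclic block
$C$, the monomial $M$ is divisible by $C^+$ or by $C^-$.}

These $c$ factors already have total weight $c$, so the rest of $M$ is a product
of cut edges. Their exponents are at most $2$, because no coefficient of
$\deg_AM=\deg_AE^+$ exceeds $2$, by Lemma \ref{walk}(1). Cut edges have exponent
$2$ in $E^+E^-$, and therefore $M$ divides $E^+E^-$.

Write $M=M^+M^-$ with $M^+\mid E^+$ and $M^-\mid E^-$. The monomials $E^+/M^+$
and $M^-$ have the same $A$-degree and divide $E^+$ and $E^-$ respectively. By
primitivity they are either both $1$, or equal to $E^+$ and $E^-$. Accordingly
$M=E^+$ or $M=E^-$.

Order the monomials by weight, breaking ties lexicographically. This is a term
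order, since the weights are nonnegative. In it the coprime monomials $E^+$ and
$E^-$ are the two smallest elements of their fiber, so $B_w$ is in the reduced
Gr\"obner basis by Lemma \ref{fiber}.
\end{proof}

\end{document}
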